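\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\P}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\VV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Limit distribution of Van Vleck polynomials]{Logarithmic energy and the limit distribution of Van Vleck polynomials of any order and degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
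\keywords{Heine--Stieltjes polynomials; Van Vleck polynomials; Zeros; Logarithmic energy; Flat surfaces; Positive currents}
\subjclass[2020]{Primary: 30C15; Secondary: 31A15; 32U40; 34M03}

\begin{document}

\begin{abstract}
For a non-degenerate Lam\'e operator of order $k\ge 2$ whose leading coefficient $A$ has degree $k+r$, the Heine--Stieltjes problem has $\binom{n+r}{r}$ solutions in each large degree $n$. Holst and Shapiro conjectured that the corresponding Van Vleck polynomials have a limit distribution that depends only on $A$. We prove this for all $k$, $r$ and $A$. When the zeros of $A$ are simple, we show that the limit set consists of all the $V$ for which $V/A$ is the $k$-th power of the Cauchy transform of a probability measure. We describe this set geometrically and find the limit density at its regular points. The proof uses no asymptotic integration. It is based on the logarithmic energy of the zeros, which controls the dependence of the solutions on $A$ for equations of every order.
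\end{abstract}

\maketitle

\section{Introduction}

The Legendre polynomial of degree $n$ is, up to a factor, the only polynomial solution of $(z^2-1)y''+2zy'=n(n+1)y$. If $z^2-1$ is replaced by a monic polynomial $A$ with $r+2$ simple real zeros, the equation becomes
$$
Ay''+A'y'=n(n+r+1)Vy,
$$
where the monic polynomial $V$ of degree $r$ is also unknown. Stieltjes \cite{St} showed that exactly $\binom{n+r}{r}$ choices of $V$ admit a polynomial solution of degree $n$. There is one for each way of sharing $n$ unit charges among the $r+1$ intervals between the zeros of $A$, and the zeros of the solution are the equilibrium positions of these charges. So, for a solution picked at random, the proportions of zeros in the intervals are asymptotically uniformly distributed in a simplex. We will see that this law has a counterpart for complex coefficients and for equations of any order.

Let $k\ge2$ and $r\ge1$, let $A$ be monic of degree $d=k+r$, and consider
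\begin{equation}\label{ode}
Ay^{(k)}+\sum_{j=0}^{k-1}B_j\,y^{(j)}=\lambda_nVy,\qquad \deg B_j\le j+r .
\end{equation}
Here $\lambda_n=n^k+\dots$ is the coefficient of $z^{n+r}$ on the left-hand side for $y=z^n$. If \eqref{ode} has a polynomial solution $P$ of degree $n$, then the monic polynomial $V$ of degree $r$ is a \emph{Van Vleck polynomial} and $P$ is a \emph{Stieltjes polynomial}. Extending a theorem of Heine, Shapiro \cite{Sh} proved that for large $n$ the set $\VV_n$ of Van Vleck polynomials has $N_n=\binom{n+r}{r}$ elements, counted with multiplicity. Our object is the probability measure
$$
\sigma_{n,A}:=\frac1{N_n}\sum_{V\in\VV_n}\delta_V
$$
on the space $\C^r$ of monic polynomials of degree $r$.

Write $C^\mu(z)=\int(z-t)^{-1}d\mu(t)$, and let $\VV(A)$ be the set of monic $V$ of degree $r$ for which a compactly supported probability measure $\mu$ satisfies
\begin{equation}\label{alg}
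(C^\mu)^k=V/A\quad\text{a.e. in }\C .
\end{equation}
Holst and Shapiro \cite{HS}, building on the case $r=0$ treated by Bergkvist and Rullg{\aa}rd \cite{BR}, proved that such a measure $\mu=\mu_V$ is unique. They also showed that if Van Vleck polynomials converge to $V$, then $V\in\VV(A)$ and the Stieltjes polynomials have the limit zero distribution $\mu_V$. They conjectured that \emph{the Van Vleck polynomials have a limit distribution that depends only on $A$}. They asked for a description of the limit of $\VV_n$, and of the rational functions that admit a representation \eqref{alg} \cite[Problems 1 and 3]{HS}.

Most of the published work concerns $k=2$, where the zeros of $P$ are in electrostatic equilibrium. The real case was studied by Mart\'{\i}nez-Finkelshtein and Saff \cite{MFS}. For complex $A$, Mart\'{\i}nez-Finkelshtein and Rakhmanov \cite{MFR,MFR2} showed that the limits are critical measures, described them by quadratic differentials, and applied the WKB method. For the Heun equation ($k=2$, $r=1$) see \cite{BS,ST,STT}. For $r=1$ and any $k$, exterior asymptotics is the subject of the recent preprint \cite{Sh26}. When $k\ge3$ and $r\ge2$ there is neither a quadratic differential nor a single characteristic polynomial to work with.

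Our starting point was the paper of Mart\'{\i}nez-Finkelshtein, Orive and S\'anchez-Lara \cite{MOS} on electrostatic partners. It brings out two difficulties: equations of order three and higher have no evident electrostatic model, and the passage from discrete to continuous equilibria presupposes that the limits exist. We do not treat the vector equilibria of \cite{MOS}, but we overcome both difficulties for \eqref{ode}.

We prove the conjecture of Holst and Shapiro for all $k$, $r$ and $A$. If the zeros of $A$ are simple, we also prove that \emph{every} point of $\VV(A)$ is a limit of Van Vleck polynomials. At the regular points of $\VV(A)$ the limit measure is $r!\,dm_1\cdots dm_r$, where $m_j$ is the mass that $\mu_V$ gives to one side of a curve through the $j$-th zero of $V$.

The idea is to let $A$ vary, so that the solutions form an algebraic variety. The logarithmic energy of the zeros of $P$ is plurisuperharmonic on this variety. By \eqref{alg} it is close to the renormalized area of the metric $|V/A|^{1/k}|dz|$, which is strictly plurisubharmonic in $V$. Together these facts force the measures $\sigma_{n,A}$ to be asymptotically equicontinuous in $A$. We then find the density by deforming the metric until a zero of $A$ escapes to infinity, which lowers $r$ by one.

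The main steps can be located as follows:
\begin{itemize}
\item the energy identity is Lemma~\ref{energy}, and equicontinuity is Proposition~\ref{equi};
\item the geometric criterion for \eqref{alg} is Proposition~\ref{crit};
\item the main results are Theorems~\ref{main1} and \ref{main2};
\item Section~\ref{sec:ex} contains two examples, and two geometric lemmas are proved in the appendices.
\end{itemize}

\section{Van Vleck polynomials in families}

We write $\P_m$ for the polynomials of degree at most $m$, $\nu(P)$ for the zero counting measure of $P$, and ``psh'' for plurisubharmonic. The polynomials $B_j$ are fixed, and $n$ is so large that $\lambda_n\ne0$ and $\lambda_m\neq\lambda_n$ for $0\le m<n$.

\subsection{The spectral variety}
To let a zero of $A$ reach infinity, we drop the requirement that $A$ is monic. Let $\X$ be the space of pairs $(A,V)\in\P_d\times\P_r$ such that the coefficient of $z^d$ in $A$ equals the coefficient of $z^r$ in $V$. This common coefficient is denoted by $c$. Thus $\X\cong\P_d\times\C^r$, and $|A|$, $|V|$ stand for the Euclidean norms on the two factors. Put
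$$
\mathcal L_A[y]:=Ay^{(k)}+c\sum_{j<k}B_jy^{(j)} .
$$
Then $\mathcal L_A-\lambda_nV$ maps $\P_n$ to $\P_{n+r-1}$. Let $Z_n\subset\X$ be the subscheme defined by the maximal minors of this map. It is invariant under multiplication of $(A,V)$ by constants.

If $c\ne0$, a triangular linear system gives a unique monic $P=P_{A,V}$ of degree $n$ such that $R=\mathcal L_A[P]-\lambda_nVP$ has degree less than $r$. This $P$ depends holomorphically on $(A,V)$, and $Z_n$ is defined by the $r$ equations $R=0$. For $c=1$ the fiber of $Z_n$ over $A$ is $\VV_n$, with its multiplicities.

\subsection{Limit points}
The next lemma is a uniform version of results in \cite{BR,HS,Sh}, and the proof follows the same lines.

\begin{lem}\label{lim}
Let $(A,V)\in Z_n$, with $A$ in a bounded set and $n$ large, and let $0\ne P\in\P_n$ satisfy $\mathcal L_A[P]=\lambda_nVP$.
\begin{enumerate}[a)]
\item The polynomials $V$ are uniformly bounded.
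\item If $|c|$ is bounded below, the zeros of $P$ are uniformly bounded.
\item Suppose that, as $n\to\infty$, the pairs converge to $(A,V)$ with $V\not\equiv0$, and $\nu(P)/n\to\mu$ vaguely. Then $A\,(C^\mu)^k=V$ a.e.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f_j=P^{(j+1)}/(nP^{(j)})$, with $f_j=0$ if $P^{(j)}\equiv0$. Each $f_j$ is the Cauchy transform of a measure of mass at most $1$, and
\begin{equation}\label{prod}
n^{-k}\lambda_nV=Af_0\cdots f_{k-1}+c\sum_{j<k}n^{j-k}B_jf_0\cdots f_{j-1}.
\end{equation}
The $f_j$ are bounded in $L^1$ of the unit disk. So $|V(z)|$ is uniformly bounded on a subset of this disk of area $1$, which gives a).

For b), let $x$ be a zero of $P$ of largest modulus. By the Gauss--Lucas theorem, $\Re(zf_j(z))\ge1/3$ for $|z|>|x|$ and $j<k$. Divide \eqref{prod} by $f_0\cdots f_{k-1}$ and let $z\to x$ from outside. Since $f_0\to\infty$, we get $|A(x)|=O((1+|x|)^d/n)$, which bounds $x$.

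For c), we may assume that $f_j\to C_j$ in $L^1_{\rm loc}$ and a.e., with $C_0=C^\mu$. Then $AC_0\cdots C_{k-1}=V$, so $C_j\ne0$ a.e. Hence $g=n^{-1}\log|f_j|\to0$ a.e. Also $2\partial g=f_{j+1}-f_j$ converges in $L^1_{\rm loc}$. By the Poincar\'e inequality $g\to0$ in $L^1_{\rm loc}$, and so $C_{j+1}=C_j$.
\end{proof}

When $c\ne0$ in c), we call $(A,V,\mu)$ a \emph{limit triple}. In this case $\mu$ is a compactly supported probability measure.

\begin{lem}\label{flat}
Every fiber of $Z_n\to\P_d$ has length $N_n$, and its normalized counting measure $\sigma_{n,A}$ depends continuously on $A$. If $\chi$ is continuous and psh near the part of $Z_n$ lying over an open set $U$, then
$$
\langle\chi\rangle_n(A):=\int\chi\,d\sigma_{n,A}
$$
is psh in $U$. The same holds over the hyperplane of monic $A$.
\end{lem}

\begin{proof}
By Lemma~\ref{lim}a) the projection is proper, hence finite. So $Z_n$ has codimension at least $r$, the largest possible value for the maximal minors of an $(n+r)\times(n+1)$ matrix. Such a scheme is Cohen--Macaulay of pure codimension $r$ \cite{EN}, and therefore the projection is flat. Its degree is $N_n$ by Shapiro's count \cite{Sh}. (This is the weighted B\'ezout number of the system $R=0$, whose equations have degrees $n+1,\dots,n+r$ in variables of weights $1,\dots,r$.) The function $\langle\chi\rangle_n$ is continuous, and off a hypersurface it is an average of $\chi$ along holomorphic branches. Hence it is psh.
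\end{proof}

\section{Logarithmic energy}

\subsection{Energy and area}
For $\eps>0$ put
$$
I_\eps(\mu):=\iint\log\max\{|x-y|,\eps\}\,d\mu(x)\,d\mu(y),\qquad
J_{n,\eps}(A,V):=I_\eps\big(\nu(P_{A,V})/n\big).
$$
Thus $-I_\eps$ is a truncated logarithmic energy. The function $J_{n,\eps}$ is a symmetric continuous psh function of the zeros of $P_{A,V}$, so it is continuous and psh on $\{c\ne0\}$.

Let $\Omega_\eps$ be the set of points at distance greater than $\eps$ from the zeros of $A$. For $c\ne0$ define
$$
K_\eps(A,V):=\lim_{\rho\to\infty}\Big(\frac1{2\pi}\int_{\Omega_\eps\cap\{|z|<\rho\}}|V/A|^{2/k}\,dx\,dy-\log\rho\Big).
$$
Where $A$ is square-free, $K_0$ is finite and continuous, and $K_\eps\to K_0$ locally uniformly.

For fixed $A$, the integrand is psh in $V$. If $V$ stays in a ball and $D$ is a distant disk, the integral over $D$ is smooth, with Levi form $k^{-2}\int_D|\dot V/V|^2|V/A|^{2/k}$. Therefore, on any ball,
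\begin{equation}\label{strict}
K_\eps(A,V)-\delta|V|^2\ \text{ is psh in }V,
\end{equation}
with $\delta>0$ independent of $\eps\le1$.

\begin{lem}\label{energy}
Let $A$ be a fixed polynomial of degree $d$, or let it range over a compact set of square-free polynomials of degree $d$. Then $I_\eps(\mu)+K_\eps(A,V)\to0$ as $\eps\to0$, uniformly over the limit triples $(A,V,\mu)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lim}, $V$ and $\supp\mu$ are uniformly bounded. Let $a$ be a zero of $A$ and $\alpha_a=\mu(\{a\})$. The mean of $|(z-a)C^\mu(z)-\alpha_a|$ over a small disk centered at $a$ tends to $0$ with the radius. Hence $(z-a)^kV/A$ is holomorphic at $a$, with value $\alpha_a^k$. It is uniformly bounded near $a$ by the maximum principle, so
$$
|z-a|\,|C^\mu(z)|=\alpha_a+O(|z-a|^{1/k}).
$$
The mass of a disk $D(x,\rho)$ is at most $(2\pi)^{-1}\oint|V/A|^{1/k}|dz|$, taken over its boundary, for almost every $\rho$. For $\mu'=\mu-\sum\alpha_a\delta_a$ this gives $\mu'(D(a,\rho))=O(\rho^{1/k})$. It also gives $\mu'(D(x,\rho))=O(\rho^{1/2})$ if $x\in\Omega_{2\sqrt\rho}$. So $\mu'(D(x,\rho))=O(\rho^{1/(2k)})$ for all $x$, and the potential of $\mu'$ is uniformly H\"older continuous. In particular,
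$$
I_\eps(\mu)=\sum_a\alpha_a^2\log\eps+I'+o(1),\qquad I':=\iint_{x\ne y}\log|x-y|\,d\mu(x)\,d\mu(y).
$$
Let $u(z)=\int\log|z-t|\,d\mu(t)$, so that $|\nabla u|^2=|V/A|^{2/k}$. Green's formula gives, for almost every small $\eps$,
$$
K_\eps(A,V)=-\int_{\Omega_\eps}u\,d\mu-\frac1{2\pi}\sum_a\oint_{|z-a|=\eps}u\,\partial_\rho u\,|dz| .
$$
On the circle around $a$ we have $u=\alpha_a\log\eps+\int_{t\ne a}\log|a-t|\,d\mu(t)+o(1)$. The flux through this circle is $2\pi\alpha_a+O(\eps^{1/k})$, and $\oint|\partial_\rho u|\,|dz|=O(1)$. Hence $K_\eps=-I'-\sum\alpha_a^2\log\eps+o(1)$. By continuity in $\eps$ this holds without exceptional values.
\end{proof}

\subsection{Equicontinuity}
Two psh functions thus add up to almost zero on $Z_n$, and \eqref{strict} leaves room to absorb any test function. The resulting approximation by psh functions is akin to Sibony's $B$-regularity \cite{Sib}.

\begin{prop}\label{equi}
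Let $A_0$ be any monic polynomial of degree $d$ and $\chi$ a continuous function of $V$. Then $\langle\chi\rangle_n(A)-\langle\chi\rangle_n(A_0)\to0$ as $n\to\infty$ and $A\to A_0$ through monic polynomials.
\end{prop}

\begin{proof}
We may take $\chi$ real and smooth. By \eqref{strict} there is an $M$, independent of $\eps$, such that both functions
$$
\pm\chi(V)+M\big(K_\eps(A_0,V)+J_{n,\eps}(A,V)\big)
$$
are psh for $V$ in a ball containing all the relevant fibers. Fix $\eta>0$. By Lemma~\ref{energy}, choose $\eps$ so that $M|I_\eps(\mu)+K_\eps(A_0,V)|<\eta/2$ for all limit triples over $A_0$. By compactness there is a ball $U$ centered at $A_0$ such that, for large $n$, the two functions differ from $\pm\chi$ by less than $\eta$ on the part of $Z_n$ over $U$.

By Lemma~\ref{flat}, the value of $\langle\chi\rangle_n$ at the center of any ball in $U$ differs from its mean over that ball by at most $2\eta$. The means of uniformly bounded functions over balls of a fixed radius are equicontinuous functions of the center. Since $\eta$ is arbitrary, the assertion follows.
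\end{proof}

\subsection{The limit current}\label{sec:cur}
We use the standard theory of positive currents \cite[Ch.~III]{Dem}. Let $\omega_A=i\partial\bar\partial|A|^2$ and $\omega_V=i\partial\bar\partial|V|^2$, and let $dA$ be the volume form of $\P_d$. The currents $N_n^{-1}[Z_n]$ have locally bounded mass. Indeed, $|V|$ is bounded on $Z_n$, so integration by parts against cut-off functions of $A$ replaces the factors $\omega_V$, one at a time, by $\omega_A$.

Together with Proposition~\ref{equi}, this shows that every sequence of degrees has a subsequence along which
\begin{equation}\label{sub}
\sigma_{n,A}\to\sigma_A\ \text{ for all $A$ of degree $d$},\qquad N_n^{-1}[Z_n]\to\Theta\ \text{ on }\X .
\end{equation}
Here $\sigma_A$ is continuous in $A$, and $\Theta$ is a closed positive current of bidegree $(r,r)$. It is supported on the limit points of $Z_n$, and $\Theta\wedge dA=\sigma_A\,dA$.

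\begin{prop}\label{cur}
Let $\Theta$ be as in \eqref{sub}.
\begin{enumerate}[a)]
\item If holomorphic functions $f_0,\dots,f_r$ have independent differentials, then $\Theta$ has no mass on $\{\Re f_0=\dots=\Re f_r=0\}$.
\item Let $m=(m_1,\dots,m_r)$ be part of a holomorphic coordinate system with convex image. If $\supp\Theta\subset\{\Im m=0\}$ in this chart, then $\Theta=\int[m=t]\,d\tau(t)$ there, for a unique measure $\tau$ on $\R^r$.
\item Near any point of $\X$ at which $A$ is square-free of degree $d$, we have $\omega_V\wedge\Theta\le M\omega_A\wedge\Theta$ for some $M$.
\item For fixed $V_0$, the function $\dist(V_0,\supp\sigma_A)^2$ is locally Lipschitz on the set of such $A$.
\end{enumerate}
\end{prop}

\begin{proof}
a) For $f=f_j$, the psh functions $\psi=((\Re f)^2+\eps^2)^{1/2}$ are bounded as $\eps\to0$, so $i\partial\bar\partial\psi\wedge\Theta$ has locally bounded mass. On $\{\Re f=0\}$ it equals $(4\eps)^{-1}i\,df\wedge d\bar f\wedge\Theta$. Hence $i\,df\wedge d\bar f\wedge\Theta$ has no mass on this set. Complete $f_0,\dots,f_r$ to a coordinate system. Each term of the trace measure of $\Theta$ omits only $r$ coordinates, so it contains one of these factors.

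Part b) is a special case of the second support theorem for closed currents of order zero \cite[Ch.~III, \S2]{Dem}.

c) Let $(A_0,V_0)$ be the point, and use the zeros $a=(a_i)$ of $A$ as coordinates near $a^0$. Take smooth bump functions $\beta_i$ with disjoint supports, equal to $1$ near $a_i^0$, such that $V_0\ne0$ on $\supp d\beta_i$. In the integral defining $K_0$, substitute $z=F(\zeta)=\zeta+\sum(a_i-a_i^0)\beta_i(\zeta)$. The integrand becomes
$$
|(V/A)(F)|^{2/k}|\partial F|^2-|(V/A)(F)|^{2/k}|\bar\partial F|^2 .
$$
The first term is psh in $(A,V)$ for every $\zeta\neq a_i^0$. The integral of the second term is smooth near $(A_0,V_0)$ and vanishes for $a=a^0$. The integral over a distant disk is smooth, and strictly psh in $V$. It follows that $K_0+g$ is psh near $(A_0,V_0)$, where $g=\delta(M|A|^2-|V|^2)$ with suitable $\delta,M>0$.

By Lemma~\ref{energy} and compactness, $K_0+J_{n,\eps_n}\to0$ uniformly on $Z_n$ near this point if $\eps_n\to0$ slowly enough. So the psh functions $g_n=K_0+g+J_{n,\eps_n}$ satisfy $g_nN_n^{-1}[Z_n]\to g\Theta$. Hence $i\partial\bar\partial g\wedge\Theta\ge0$.

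d) By c), the trace measure of $\Theta$ is locally at most a constant times $\sigma_A\,dA$. Let $\chi=\exp(-L|V-V_0|^2)$. The continuous function $h(A)=\int\chi\,d\sigma_A$ is the direct image of $\chi\Theta$, so $dh$ is the direct image of $d\chi\wedge\Theta$. Thus $|dh|\le M'Lh$, with $M'$ independent of $L$. The functions $-L^{-1}\log h$ are therefore uniformly Lipschitz, and they tend to $\dist(V_0,\supp\sigma_A)^2$ as $L\to\infty$.
\end{proof}

\section{Flat geometry of the limit measures}

\subsection{Rays}
Let $q$ be a rational function whose poles have order less than $k$, and such that $q(z)\sim(s/z)^k$ at infinity, with $s>0$. We call $\C$, with the differential $q\,dz^k$ and the metric $|q|^{1/k}|dz|$, a \emph{flat plane of mass $s$}. The metric is Euclidean in the coordinate $w=\int q^{1/k}dz$. Put $\vartheta=2\pi/k$. A point where $q$ has order $j\neq0$ is a \emph{cone point} of angle $(k+j)\vartheta$. A direction is \emph{positive} if $q\,dz^k>0$ along it. Consecutive positive directions make the angle $\vartheta$.

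The primitive $\Phi=s\log z+O(1/z)$ of $q^{1/k}$ maps a neighborhood of infinity onto a half-cylinder $\{\Re\Phi\ge H\}$. Let $u_q=\Re\Phi$ on this half-cylinder, and elsewhere let $u_q$ be $H$ minus the flat distance to it. Then $u_q$ is $1$-Lipschitz. A \emph{ray} is a path $\gamma$ of unit speed with $u_q(\gamma(t))=u_q(\gamma(0))+t$ for all $t\ge0$. Every point is the origin of a ray. Rays are shortest paths, so they are straight between cone points and never pass through a pole.

We will use the following fact \cite[Corollary 1]{BR}: \emph{a subharmonic function on a convex domain whose gradient takes a.e. finitely many values is a maximum of finitely many affine functions.} The first half of the next proof is close to the study of gradient trajectories in \cite{HS}.

\begin{prop}\label{crit}
Let $q$ be rational, with a zero of order exactly $k$ at infinity and poles of order less than $k$. The equation $(2\partial u)^k=q$ a.e. has a solution $u$, subharmonic in $\C$, if and only if $q$ defines a flat plane and, at each zero of $q$, every direction is within the angle $\pi$ of a ray.

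In this case $u=u_q+{\rm const}$, and the measure $\mu=\Delta u/2\pi$ has compact support and mass $s$. Moreover, all rays run in positive directions, and $u$ is affine in $w$ near every interior point of a ray that is not a cone point.
\end{prop}

\begin{proof}
Let $u$ be a solution. Off the cone points it is locally a maximum of affine functions of $w$, with unit gradients pointing in positive directions. A neighborhood of infinity is a half-cylinder on which $u$ is convex, hence constant on the closed geodesics. Since $u$ is not bounded above, far out it is the height up to a constant. This gives $2\partial u\sim s/z$ with $s>0$, and the assertions about $\mu$.

Follow the straight line from a point in the direction of one of the active gradients. By convexity, $u$ grows along it at unit rate until a cone point is met. For almost every starting point this never happens, and so $u=u_q+{\rm const}$. At an interior point of a ray all the active gradients must point along the ray, which gives the last assertion.

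Now let $z$ tend to a zero $p$ through points whose rays meet no cone point. A subsequence of these rays converges to a ray $\gamma$ from $p$, and eventually they are parallel to $\gamma$. A straight line that runs alongside $\gamma$ is seen from $p$ within the angle $\pi$ of $\gamma$. This proves the condition on directions.

Conversely, assume this condition. A ray arriving at a zero can be continued by any ray leaving it, so it makes an angle at least $\pi$ with each of them. Hence it is the straight prolongation of one of them. By descending induction on the value of $u_q$ at the zeros, all rays run in positive directions. Therefore $(2\partial u_q)^k=q$ a.e. Inside a small flat disk $D$ we have $u_q(z)=\max_{\zeta\in\partial D}(u_q(\zeta)-\dist(z,\zeta))$, so $u_q$ is semiconvex. Its gradient takes finitely many values, so $\Delta u_q$ has no absolutely continuous part and is nonnegative. The cone points are removable.
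\end{proof}

We call such $q$, and its flat plane, \emph{admissible}. A flat plane without zeros is always admissible. In an admissible plane:
\begin{itemize}
\item[(R)] Rays leave each zero in at least two directions, and consecutive ones make an angle at most $2\pi$. A ray arriving at a zero bisects such an angle, which then equals $2\pi$.
\end{itemize}

\subsection{Periods and masses}

\begin{definition}\label{reg}
A pair $(A,V)\in\X$ is \emph{admissible} if $A$ is square-free of degree $d$ and $q=V/A$ is admissible. It is \emph{simple} if in addition $AV$ is square-free and no ray from a zero of $V$ meets another zero. It is \emph{regular} if it is simple and exactly two rays leave each zero $v_1,\dots,v_r$ of $V$.
\end{definition}

For monic square-free $A$, admissibility means that $V\in\VV(A)$.

Suppose that $c\ne0$ and $AV$ is square-free. For a path $\gamma$ joining two cone points and avoiding the others, put $Y_\gamma=\int_\gamma q^{1/k}dz$, for some branch of the root. For a path $\gamma$ from a cone point to infinity, let $Y_\gamma$ be the value at that point of the continuation of $\Phi$ along $\gamma$. These \emph{periods} are locally holomorphic functions on $\X$. If $\gamma$ is a ray that meets no further cone point, then $\Re Y_\gamma=u_q(\gamma(0))$.

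At a regular pair, the two rays $\gamma,\gamma'$ from $v_j$ form a line that divides the plane in two. There is no flux of $u_q$ across a ray. So, for suitable branches of $\log z$, the number
$$
m_j:=(Y_{\gamma'}-Y_\gamma)/2\pi i
$$
is the $\mu$-mass of one side. The choice of the side does not affect the measure $dm=dm_1\cdots dm_r$.

\begin{lem}\label{rank}
Let $(A,V)$ be admissible, with $AV$ square-free.
\begin{enumerate}[a)]
\item Let the pair be simple, with rays $\gamma_{j,0},\dots,\gamma_{j,l_j}$ from $v_j$. Then the functions $Y_{\gamma_{j,i}}-Y_{\gamma_{j,0}}$, $1\le j\le r$, $1\le i\le l_j$, have independent differentials. A nearby pair is admissible if and only if, for each $j$, $\max_i\Re Y_{\gamma_{j,i}}$ is attained at least twice. It is then simple, and its rays correspond to the maximizing indices.
\item If the pair is not regular, there are $r+1$ linear combinations of periods, with coefficients in $\mathbb Z[i]$, that have vanishing real parts and independent differentials at $(A,V)$.
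\end{enumerate}
\end{lem}

The proof is in Appendix~\ref{appA}. In particular, near a regular pair the admissible pairs are all regular, and they form the manifold $\{\Im m=0\}$.

\subsection{Splicing}\label{sec:splice}
The following is a version of the slit construction for translation surfaces, cf.\ \cite{KZ}. Let $S_1,S_2$ be admissible planes, and let $\gamma_i$ be a ray from $p_i\in S_i$ that meets no further cone point. Cut $S_i$ along $\gamma_i$, and glue the left side of each slit isometrically to the right side of the other. The result $S_1\vee S_2$ is a topological plane with a cylindrical end, so it is conformally $\C$. The differentials glue. So do the functions $u_q$, normalized to vanish at $p_i$, and the glued function is affine across the seams. Thus $S_1\vee S_2$ is admissible. The masses add up, and $p_1,p_2$ become one point whose angle is the sum of their angles.

Conversely, two rays from one point that meet no further cone point are disjoint. Cutting along them and closing up each half presents the plane as $S_1\vee S_2$.

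We denote by $E_j$, $1\le j<k$, a flat plane with only two cone points, of angles $j\vartheta$ and $(k-j)\vartheta$. It is a doubled half-strip, and its size is proportional to its mass.

We will vary a splice by deforming $S_1$ together with its ray, by moving the point of attachment slightly, or by inserting a copy of $E_j$ of small mass. In each case \emph{the cone points depend continuously on the construction}, in a suitably normalized conformal coordinate. To see this, remove from the original plane small disks around the cone points and the points of attachment. The rest embeds in the modified plane with local bi-Lipschitz constant close to $1$: use a map close to the identity on each part, and absorb a thin strip or a shift of the slit in a collar of the seam. Let the disks shrink slowly, and normalize the embeddings to fix $\infty$ and two more points. They are quasiconformal with dilatation tending to $1$, so they converge to a conformal embedding of the punctured sphere \cite[Ch.~II, \S5]{LV}, which must be the identity. The new cone points are enclosed by the images of the small circles, and the claim follows.

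\begin{lem}\label{dense}
Every admissible pair is a limit of regular pairs.
\end{lem}

This is proved by splicing in Appendix~\ref{appB}.

\section{Asymptotic distribution}

\subsection{The main results}

\begin{thm}\label{main1}
For every $k\ge2$, $r\ge1$ and every monic $A$ of degree $k+r$, the measures $\sigma_{n,A}$ converge weakly to a probability measure $\sigma_A$ supported in $\VV(A)$. This measure is independent of $B_0,\dots,B_{k-1}$ and depends continuously on $A$.
\end{thm}

\begin{thm}\label{main2}
Assume in addition that the zeros of $A$ are simple.
\begin{enumerate}[a)]
\item We have $\supp\sigma_A=\VV(A)$, and $\VV_n\to\VV(A)$ in the Hausdorff metric.
\item Let $(A,V)$ be regular. Then $m_1,\dots,m_r$ are holomorphic coordinates in $\C^r$ near $V$. In these coordinates $\VV(A)$ is $\R^r$, and
$$
d\sigma_A=r!\,dm_1\cdots dm_r .
$$
\item For almost every $A$, the regular points carry the whole mass of $\sigma_A$.
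\end{enumerate}
\end{thm}

By continuity, b) and c) determine $\sigma_A$ for every $A$.

We prove both theorems by induction on $r$. For $r=0$ the only Van Vleck polynomial is $V=1$, it is regular, and the assertions are trivial. So we assume them for $r-1$, and denote the corresponding limit measures by $\widetilde\sigma$. We fix a subsequence as in \eqref{sub}.

Call a regular pair \emph{good} if $\Theta=r!\int[m=t]\,dt$ in a neighborhood of it. By Lemma~\ref{rank}a) and Proposition~\ref{cur}b):
\begin{itemize}
\item[(G)] If two regular pairs are joined by a path of regular pairs with constant masses, and one of them is good, then so is the other.
\end{itemize}
The $r$ lines of a regular pair cut the plane into $r+1$ domains. At least one of them is bounded by a single line, and we call such a domain \emph{outer}. If it contains $j$ poles, then by the Gauss--Bonnet formula its angle at the zero is $j\vartheta$. In particular $1\le j\le k$. We show by induction on $j$ that all regular pairs are good.

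\subsection{A pole at infinity}

\begin{lem}\label{fiber}
Let $\widetilde A$ be monic of degree $d-1$. Then $\sigma_{n,\widetilde A}$ converges to the image of $rs^{r-1}ds\times\widetilde\sigma_{\widetilde A}$, $0<s<1$, under the map $(s,\widetilde V)\mapsto s^k\widetilde V$.
\end{lem}

\begin{proof}
Here $c=0$ and $\mathcal L_{\widetilde A}[y]=\widetilde Ay^{(k)}$. Let $\widetilde V$ be a Van Vleck polynomial of this operator, of degree $r-1$, with a Stieltjes polynomial of degree $l$, where $l_0\le l\le n$ and $l_0$ is large. Then $\lambda_n^{-1}l(l-1)\cdots(l-k+1)\widetilde V$ lies in the fiber of $Z_n$. Its multiplicity is at least that of $\widetilde V$: over the local ring of $\widetilde V$ there is a monic polynomial in the kernel, so all the maximal minors vanish. These points account for $\sum_{l=l_0}^n\binom{l+r-1}{r-1}=N_n-O(1)$ elements of the fiber. Now apply the induction hypothesis with $l/n\to s$.
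\end{proof}

\begin{lem}\label{base}
A regular pair having an outer domain with one pole is good.
\end{lem}

\begin{proof}
Its plane is $\widetilde S\vee E_1$, where the vertex of angle $\vartheta$ of $E_1$ is attached to $\widetilde S$ along a ray $\gamma$ whose origin is not a cone point. The plane $\widetilde S$ has some mass $s\in(0,1)$. It is given by $\widetilde q=s^k\widetilde V/\widetilde A$, where $(\widetilde A,\widetilde V)$ is a monic regular pair for $r-1$.

Attach $E_1$ at $\gamma(t)$ instead, and normalize the coordinate by fixing two poles of $\widetilde S$. This gives a path of regular pairs with constant masses. As $t\to\infty$, the coordinates are univalent functions on domains that exhaust $\widetilde S$, so they converge to the coordinate of $\widetilde S$. Hence the pole $a_t$ coming from $E_1$ tends to infinity, and $q_t\to\widetilde q$. Writing the corresponding factor of $A_t$ as $1-z/a_t$, we get
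$$
(A_t,V_t)\to x_0:=(\widetilde A,s^k\widetilde V)\quad\text{in }\X .
$$
By (G), it suffices to compute $\Theta$ near $x_0$.

Fix a closed geodesic $\beta$ far out in the cylinder of $\widetilde S$. For $j<r$, let $\beta_j$ be the loop that goes from $v_j$ along one ray to $\beta$, along $\beta$, and back along the other ray. Put $\beta_r=\beta$. The functions $\widehat m_j=(2\pi i)^{-1}\int_{\beta_j}q^{1/k}dz$ are holomorphic on $\X$ near $x_0$. On the fiber over $\widetilde A$ we have $\widehat m=(s\widetilde m_1,\dots,s\widetilde m_{r-1},s)$. By induction, $(A,\widehat m)$ are therefore coordinates near $x_0$. By Lemma~\ref{fiber}, the limit of $\sigma_{n,\widetilde A}$ near $x_0$ is
\begin{equation}\label{const}
rs^{r-1}ds\cdot(r-1)!\,d\widetilde m=r!\,d\widehat m .
\end{equation}

We claim that $\Im\widehat m=0$ at all limit points of $Z_n$ close to $x_0$. Take a sequence of such points tending to $x_0$. Their planes are admissible by Lemma~\ref{lim}c). Their subharmonic functions $u$, normalized at a point, are locally equicontinuous. Along a convergent subsequence the gradients converge in $L^1_{\rm loc}$, so the limit is $u_{\widetilde q}+{\rm const}$ by Proposition~\ref{crit}. By (R), rays leave $v_j$ in two directions at least $\vartheta$ apart. They converge to the two rays of $\widetilde S$, so eventually they are straight up to $\beta$. Near $\beta$ the functions $u$ are maxima of affine functions and tend to an affine function, so eventually they are affine. Thus, eventually, $\Re\int_{\beta_j}q^{1/k}dz$ is the increment of $u$ along a closed curve, which is zero. This proves the claim.

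By Proposition~\ref{cur}b), $\Theta=\int[\widehat m=t]\,d\tau(t)$ near $x_0$. To identify $\tau$, write $\widehat m=x+iy$. For a smooth real $\chi(x)$ with small support put
$$
\chi^*=\chi(x)-\tfrac12\sum_{i,j}\chi_{x_ix_j}(x)\,y_iy_j ,
$$
and multiply it by a cut-off function of $y$ equal to $1$ near $0$. The Levi form of $\chi^*$ vanishes where $y=0$. Hence, for every $\eta>0$ and large $n$, both functions $\pm\chi^*+\eta(|A|^2+|V|^2)$ are psh near the part of $Z_n$ over a fixed small ball centered at $\widetilde A$. By Lemma~\ref{flat}, $\langle\chi^*\rangle_n(\widetilde A)$ differs by $o(1)$ from the mean of $\langle\chi^*\rangle_n$ over this ball. This mean tends to $\int\chi\,d\tau$. Comparing with \eqref{const}, we get $d\tau=r!\,d\widehat m$.

Finally, near $(A_t,V_t)$ the masses $m$ are obtained from $\widehat m$ by a unimodular affine map: one adds, where needed, the mass $1-\widehat m_r$ of $E_1$. So $(A_t,V_t)$ is good for large $t$.
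\end{proof}

\subsection{Crossing a wall}
The next step is a balancing condition of the kind known for tropical currents \cite{Bab}.

\begin{lem}\label{wall}
Consider a simple pair at which $v_1$ has three rays $\gamma_0,\gamma_1,\gamma_2$ and every other zero has two. If the nearby regular pairs with rays $\gamma_0,\gamma_1$ are good, then so are the nearby regular pairs with rays $\gamma_0,\gamma_2$.
\end{lem}

\begin{proof}
Let $x=(Y_{\gamma_1}-Y_{\gamma_0})/2\pi i$, $y=(Y_{\gamma_2}-Y_{\gamma_0})/2\pi i$ and $m'=(m_2,\dots,m_r)$. By Lemma~\ref{rank}a), these functions can be completed to coordinates $(x,y,m',\zeta)$ in a polydisk. The admissible pairs satisfy $\Im m'=0$. They form the three pieces
$$
\{\Im x=0<\Im y\},\qquad\{\Im y=0<\Im x\},\qquad\{\Im x=\Im y<0\},
$$
together with their common boundary. By Proposition~\ref{cur}a), the boundary carries no mass. By Proposition~\ref{cur}b), on the three pieces $\Theta$ is an integral of the level sets of $(x,m')$, $(y,m')$ and $(x-y,m')$, respectively. Let $\tau_1,\tau_2,\tau_3$ be the corresponding measures.

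Apply $d\Theta=0$ to the form $\psi\,d\Re(x-y)\wedge d\,{\rm vol}(\zeta)$, where $\psi$ is a test function. The third piece contributes nothing. Stokes' formula on the other two gives
$$
\int\psi\,d\tau_1(x,m')\,dy\,d\,{\rm vol}(\zeta)=\int\psi\,d\tau_2(y,m')\,dx\,d\,{\rm vol}(\zeta),
$$
with $x,y,m'$ real. Since $d\tau_1=r!\,dx\,dm'$, we conclude that $d\tau_2=r!\,dy\,dm'$.
\end{proof}

\begin{prop}\label{good}
Every regular pair is good.
\end{prop}

\begin{proof}
Take an outer domain, bounded by the rays from $v_1$, say, and containing $j$ poles. The case $j=1$ is Lemma~\ref{base}. Let $j\ge2$, and assume the assertion for smaller values. Cutting along the two rays we write the plane as $S_1\vee S_2$, where $S_1$ is attached at $0$ and is given by
$$
q_1=s^kz^{j-k}\prod_{i=1}^j(z-b_i)^{-1}.
$$
For fixed $s$, every choice of distinct nonzero $b_i$ gives an admissible plane, and the set of choices is connected. For one of them the point $0$ has at least two rays: splice $E_1$ with a plane of the same form having $j-1$ in place of $j$.

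Move the $b_i$ along a path toward this choice. As long as the ray from $0$ is unique it depends continuously on the $b_i$, and uniqueness is an open condition. Splicing with $S_2$ gives a path of regular pairs with constant masses. Consider the first moment when uniqueness fails. The path then accumulates at a simple pair where $v_1$ has rays $\gamma_0,\dots,\gamma_l$, with $l\ge2$. Here $\gamma_0$ and $\gamma_l$ are the seams, and the other rays lie inside the outer domain.

In the coordinates of Lemma~\ref{rank}a) at this pair, the path enters the convex set on which $Y_{\gamma_l}-Y_{\gamma_0},m_2,\dots,m_r$ are constant and $\Re(Y_{\gamma_i}-Y_{\gamma_0})<0$ for $0<i<l$. This set consists of regular pairs. On its boundary there is a simple pair with only the rays $\gamma_0,\gamma_1,\gamma_l$ at $v_1$. The angle between $\gamma_0$ and $\gamma_1$ is less than $j\vartheta$, so the regular pairs with these two rays have an outer domain with fewer than $j$ poles. They are good by assumption. By Lemma~\ref{wall} and (G), the original pair is good.
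\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorems~\ref{main1} and \ref{main2}]
Near a regular pair we now have $\Theta=r!\int[m=t]\,dt$. By Proposition~\ref{cur}c), $\omega_V\le M\omega_A$ on each level set of $m$. So $(A,m)$ are local coordinates, and $\sigma_A\,dA=\Theta\wedge dA=r!\,dm\,dA$. Since $\sigma_A$ is continuous in $A$, Theorem~\ref{main2}b) holds for the limits in \eqref{sub}.

The pairs with $c\ne0$ and square-free $AV$ are covered by countably many balls, and on each ball there are countably many periods. By Lemma~\ref{rank}b) and Proposition~\ref{cur}a), the non-regular ones among these pairs carry no mass of $\Theta$.

To deal with multiple zeros, let $\Delta$ be the discriminant of $AV$, divided by the highest possible power of $c$. It is a homogeneous polynomial on $\X$ that does not vanish identically on $\{c=0\}$. Choose a monic $\widetilde A$ of degree $d-1$ such that $\Delta(\widetilde A,\cdot)\not\equiv0$ and $\widetilde\sigma_{\widetilde A}$ is carried by regular points. Near almost all of its points, the limit measure in Lemma~\ref{fiber} is a multiple of Lebesgue measure on $\R^r$ in holomorphic coordinates. So it does not charge $\{\Delta=0\}$.

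The function $\chi_L=\max\{L^{-1}\log|\Delta|,-1\}$ is continuous and psh. By Lemma~\ref{flat}, $\langle\chi_L\rangle_n(\widetilde A)$ is at most the mean of $\langle\chi_L\rangle_n$ over any ball $U\subset\P_d$ centered at $\widetilde A$. Letting $n\to\infty$ and then $L\to\infty$, we obtain
$$
0\le-\int_U\sigma_A(\{\Delta=0\})\,dA .
$$
Hence $\sigma_A(\{\Delta=0\})=0$ for almost every $A$, and by homogeneity for almost every monic $A$. This proves Theorem~\ref{main2}c) for the limits in \eqref{sub}.

Thus, for almost every $A$, the measure $\sigma_A$ is given by a formula that involves neither the subsequence nor the $B_j$. By continuity it is independent of both for every $A$. So the whole sequence converges, and $\supp\sigma_A\subset\VV(A)$ by Lemma~\ref{lim}. This proves Theorem~\ref{main1}.

Finally, let $A$ be square-free and $V\in\VV(A)$. By Lemma~\ref{dense} there are regular pairs $(A_i,V_i)\to(A,V)$, and we have seen that $V_i\in\supp\sigma_{A_i}$. Proposition~\ref{cur}d) gives $V\in\supp\sigma_A$. Therefore every neighborhood of $V$ meets $\VV_n$ for all large $n$. Since the sets $\VV_n$ are uniformly bounded and their limit points lie in $\VV(A)$, Theorem~\ref{main2}a) follows.
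\end{proof}

\begin{cor}
The zeros of all the Van Vleck polynomials in $\VV_n$, taken together, have the limit distribution $r^{-1}\int\nu(V)\,d\sigma_A(V)$. If $A$ is square-free, then for every $V\in\VV(A)$ there are Stieltjes polynomials $P_n$, one for each large $n$, such that $\nu(P_n)/n\to\mu_V$.
\end{cor}

\begin{proof}
The first assertion follows from Theorem~\ref{main1}, because $V\mapsto\nu(V)$ is continuous. The second follows from Theorem~\ref{main2}a), Lemma~\ref{lim}, and the uniqueness in Proposition~\ref{crit}.
\end{proof}

\begin{remark}
We do not know whether Theorem~\ref{main2}c) holds for every square-free $A$, nor whether Theorem~\ref{main2}a) extends to multiple zeros. We also make no claim about the global topology of $\VV(A)$.
\end{remark}

\section{Examples}\label{sec:ex}

\subsection{Real zeros}
Let $A$ have the real zeros $a_1<\dots<a_d$, with arbitrary $k$, $r$ and complex $B_j$. The zeros of the Van Vleck and Stieltjes polynomials accumulate only on $[a_1,a_d]$ \cite{Sh}. By Theorem~\ref{main2}a), every $V\in\VV(A)$ therefore has real zeros $v_1\le\dots\le v_r$, and $\supp\mu_V\subset\R$.

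Let $\kappa(x)$ be the number of zeros of $A$ to the right of $x$ minus the corresponding number for $V$. In the upper half-plane, $(V/A)^{1/k}$ has the boundary argument $-\pi\kappa/k$. So it is the Cauchy transform of a positive measure exactly when $0\le\kappa\le k$. Hence
$$
\VV(A)=\{V:\ a_j\le v_j\le a_{j+k},\ j=1,\dots,r\}.
$$
If $AV$ is square-free, one ray from each $v_j$ enters each half-plane and stays there, so the pair is regular. At these points $\sigma_A$ has the density $r!\,|\det(\partial m_i/\partial v_j)|$, where
$$
m_j=\frac1\pi\int_{a_1}^{v_j}\Big|\frac{V(x)}{A(x)}\Big|^{1/k}\sin\frac{\pi\kappa(x)}k\,dx .
$$

\subsection{A multiple zero}
Let $r=1$, $A=z^k(z-1)$ and $B_j=0$. Comparing the terms of lowest degree in \eqref{ode} gives $V=z-\lambda_l/\lambda_n$, $0\le l\le n$. So $\sigma_A$ is the image of Lebesgue measure on $[0,1]$ under $s\mapsto z-s^k$, and by Theorem~\ref{main1} this remains true for all $B_j$. Here $\mu_V$ has an atom of mass $s$ at the origin. Its energy is infinite, which is the reason for the truncations in Lemma~\ref{energy}.

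\appendix

\section{Independence of periods}\label{appA}

We prove Lemma~\ref{rank}. The argument adapts the period coordinates of flat cone surfaces \cite{Th,Ve}.

Let $\Gamma$ be the union of all rays from the zeros. By Proposition~\ref{crit} it is a finite plane graph with vertices at the zeros. Each edge is a straight segment that ascends from a zero to another zero or to infinity. Let $\Gamma$ have $n_E$ edges, $n_C$ components and $n_F$ faces. By (R), $n_E\ge2r$. Since $\Gamma\cup\{\infty\}$ is connected, the faces are simply connected, and $n_F=n_E-r+1\ge r+1$.

For a bounded edge $e$, take the period $Y_e$ that equals its length at the given pair. Consider the following functions:
\begin{itemize}
\item $iY_e$, for each bounded edge $e$;
\item $Y_\gamma-Y_{\gamma'}+\sum\pm Y_e$, for each two unbounded edges $\gamma,\gamma'$ in the same component, where the sum runs over a path joining them, with the signs that make the real part vanish.
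\end{itemize}
All of them have zero real part at the given pair. We will show that their differentials span a space of dimension at least
\begin{equation}\label{rk}
(n_F-1)+(r-n_C).
\end{equation}
At a simple pair this number is $\sum l_j$, which gives the independence in a). At a non-regular pair either $n_C<r$ or $n_F>r+1$, which gives b).

\emph{The faces.} By (R), every corner of a face lies either between two outgoing edges, or between an incoming and an outgoing edge, and in the latter case its angle is $\pi$. So $u_q$ has no local maximum along the boundary of a face, and $\Gamma$ has no cycles. Each boundary component of a face is therefore a line that descends from infinity to a single lowest corner, of angle $\theta\in(0,2\pi]$, and ascends again. For a face with $j$ poles, the Gauss--Bonnet formula gives
\begin{equation}\label{GB}
j\vartheta+\sum(2\pi-\theta)=2\pi ,
\end{equation}
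the sum being over its boundary lines. Each boundary line separates the plane, so the incidence graph of faces and components is a tree.

\emph{The relations.} Work with monic pairs, which form a space of dimension $d+r$. Take a tangent vector annihilated by all the above differentials, and denote the derivative along it by a dot. For each component $G$, all its unbounded edges give the same value $x_G=\dot Y_\gamma$. Join the poles $a$ to infinity by disjoint slits inside their faces, and let $x_a$ be the derivatives of the corresponding periods.

In a slit face choose a primitive $\Psi$ of $q^{1/k}$. Near infinity the slit face consists of half-strips, and in each of them $\Psi=\omega\Phi+b$ with $\omega^k=1$. Two consecutive half-strips are separated by a boundary line or by a slit. Comparing the two expressions for $\Psi$ at the lowest corner, or at the pole, and differentiating, we get $\dot b'-\dot b=(\omega-\omega')x$. Here $x$ is the corresponding $x_G$ or $x_a$. Summation around the face gives
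$$
\sum(\omega-\omega')\,x=0 .
$$
A coefficient vanishes only for a boundary line with $\theta=2\pi$. Each pole and each line contributes less than $2\pi$ to \eqref{GB}, so at least two coefficients are nonzero.

These $n_F$ relations are linearly independent. Indeed, root the tree, and among the faces that occur in a linear dependence take one farthest from the root. It has a nonzero coefficient at a pole, or at a component other than its parent. That variable occurs in none of the other faces involved.

So the vector $(x_a,x_G)$ lies in a space of dimension $d+n_C-n_F$. Suppose that it is zero. Near a cone point $p$ we have $\Phi=Y+(z-p)^{1\pm1/k}g(z)$, where $g$ is holomorphic and $g(p)\ne0$. Hence $\xi=\dot\Phi/\Phi'$ is holomorphic at $p$ when $\dot Y=0$. Thus $\xi$ continues as a single-valued holomorphic function from infinity to a neighborhood of $\Gamma$ and of the slits, and then to the slit faces. It is bounded at infinity, so it is constant. Therefore $\dot q=\xi q'$, and the tangent vector is a translation.

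The common kernel of the differentials thus has dimension at most $d+n_C-n_F+1$, which proves \eqref{rk}.

\emph{Pairs near a simple one.} The flat distance and $u_q$ depend continuously on the pair. So every ray from $v_j$ for a nearby pair is close to some $\gamma_{j,i}$ and meets no other cone point. Conversely, each $\gamma_{j,i}$ persists as a straight path to infinity in a positive direction. Hence $u_q(v_j)\ge\Re Y_{\gamma_{j,i}}$, with equality exactly when this path is a ray. At a zero of angle $(k+1)\vartheta$, the condition of Proposition~\ref{crit} says that at least two of these paths are rays. This completes the proof. \qed

\section{Density of the regular pairs}\label{appB}

We prove Lemma~\ref{dense}. By Lemma~\ref{rank}a), every simple pair is a limit of regular pairs. For an admissible pair, let $\alpha\le r$ be the number of distinct zeros of $q$, and let $\beta$ be the number of those that are met by a ray from another zero. The pair is simple exactly when $\alpha=r$ and $\beta=0$. It is therefore enough to approximate a non-simple pair by admissible pairs with larger $\alpha$, or with the same $\alpha$ and smaller $\beta$. After each construction below we rescale the plane to mass $1$. Convergence follows from Section~\ref{sec:splice}.

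Suppose first that $A(a)=V(a)=0$. Choose a point close to $a$ with a ray that meets no cone point. Attach there a copy of $E_1$ of small mass, by its vertex of angle $\vartheta$. This creates a simple zero and a simple pole near $a$. We use them in place of the common factor $z-a$, and keep any other common factors. Then $\alpha$ increases.

Now let $A$ and $V$ be coprime. Among the zeros that are multiple or are met by a ray from another zero, let $p$ have the largest value of $u_q$. The rays from $p$ meet no other cone point. Cut along two consecutive ones, making an angle $j\vartheta\le2\pi$, to write the plane as $S_1\vee S_2$, where $S_1$ has the angle $j\vartheta$ at $p_1$. If $p$ is a simple zero, then by (R) we can and do take $j=1$.

If $j\ge2$, take a copy of $E_{j-1}$ of small mass. Attach $S_1$ at its vertex of angle $(k+1-j)\vartheta$, and $S_2$ at its other vertex. This splits a simple zero off $p$, so $\alpha$ increases.

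If $j=1$, attach $S_1$ to $S_2$ at a point close to $p_2$ and just to one side of the old slit, along the parallel ray. Choose this point off all the rays from the zeros of $S_2$. It becomes a simple zero that is met by no ray from another zero, and its own rays meet no cone point. If $p$ was multiple, $\alpha$ increases. If $p$ was simple, then $p_2$ is not a cone point, and the rays that used to meet $p$ now run along the old slit, which contains no zero. So $\alpha$ is unchanged and $\beta$ decreases. \qed

\end{document}
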